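\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Uniqueness in Gabor phase retrieval from two frequency bins
follows from Weierstrass approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof of Wellershoff's theorem that the Gabor
magnitudes on $\frac{1}{4B}\bbZ \times \{\omega_0,\omega_1\}$ determine a
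signal of bandwidth $B$ up to global phase. The proof needs no factorisation
theorem, no multiplicities of zeroes and no theorem of M\"untz--Sz\'asz type.
\end{abstract}

\section{Introduction}

The \emph{Gabor transform} of a signal $f \in L^2(\bbR)$ is
\begin{equation*}
    \calG f(x,\omega) := \sqrt[4]{2} \int_\bbR f(t) \rme^{-\pi(t-x)^2}
    \rme^{-2\pi\rmi t\omega} \dd t, \qquad (x,\omega) \in \bbR^2,
\end{equation*}
and \emph{sampled Gabor phase retrieval} asks whether the values of
$\abs{\calG f}$ on a given discrete set determine $f$ up to a constant factor
of modulus one.

For real-valued signals of bandwidth $B$, Alaifari and Wellershoff \cite{AW21}
proved that the set $\frac{1}{4B}\bbZ \times \{0\}$ suffices. Grohs and Liehr
\cite{GL23} treated complex-valued signals, using infinitely many frequency
bins and an integrability assumption that was later removed in \cite{W21}.
Without any restriction on the signals, no lattice suffices \cite{AW22}.
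Wellershoff \cite{W23} then showed that, for complex-valued signals of
bandwidth $B$, the set $\frac{1}{4B}\bbZ \times \{\omega_0,\omega_1\}$ is
enough whenever $\omega_0 \neq \omega_1$. His theorem, which has recently been
applied to wavelet phase retrieval \cite{LNWZ26}, is the subject of this note.
We prove it in full as Theorem~\ref{thm:main}.

The theorem comes down to comparing two entire functions $F$ and $G$ whose
moduli agree on two parallel lines. The proof in \cite{W23} shows that the
difference of the multiplicities of their zeroes is periodic, and then splits
into two cases. If the difference vanishes, Hadamard's factorisation theorem
gives $F = \rme^{Q}G$, and the polynomial $Q$ has to be determined. If it does
not, then $F$ or $G$ vanishes on an arithmetic progression, and this is handled
by extending a M\"untz--Sz\'asz type theorem of Zalik to complex translates.
One could instead deduce the theorem from the two-line uniqueness results for
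Hardy spaces of Mallat and Waldspurger \cite[Section~2.2]{MW15} or Chalendar
and Partington \cite[Section~2.3]{CP24}. Their proofs also treat the zeroes and
the zero-free factors separately, by means of the Blaschke condition and the
inner--outer factorisation.

We avoid this separation by following the \emph{values} of $F/G$. The quotient
is itself periodic, so it takes some unimodular value $c$ along a whole
arithmetic progression. On that progression $F - cG$ vanishes, and Weierstrass'
approximation theorem turns this directly into $f = cg$. Apart from that
theorem and basic Fourier analysis, we only use that a non-zero entire function
has at most countably many zeroes.

\begin{remark}
The individual ingredients are known. The reflection identity in
Lemma~\ref{lem:reflection} is classical \cite{A57,Wa63,McD04}, and the
reduction from samples to lines appears in \cite{AW21,GL23,W23}; we obtain both
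from one computation. Two reflections are composed in
\cite{J14,MW15,W23,CP24}, and in \cite[Lemma~2.2]{L23}, which gives periodicity
both for the multiplicities and for the exponent of a zero-free quotient. The
quotient is also a main tool in \cite{CP24}. In optics, moduli on two parallel
lines were used to locate zeroes as early as 1981 \cite{Wk81,WFB81}.
Lemma~\ref{lem:lerch} and its proof go back to Lerch \cite{Le03}, and the
corresponding completeness of Gaussian translates is applied to phase retrieval
from infinitely many lines in \cite{GLS22}. What we add is the observation that
applying Lerch's lemma to $F - cG$ makes the analysis of zeroes and the
factorisation unnecessary.
\end{remark}

\subsection*{Notation}

The Fourier transform is $\widehat f(\xi) = \int_\bbR f(t)
\rme^{-2\pi\rmi t\xi} \dd t$, extended to $L^2(\bbR)$ by Plancherel's theorem.
It fixes the Gaussian $\phi(t) := \sqrt[4]{2}\,\rme^{-\pi t^2}$. We write
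$f \sim g$ if $f = cg$ for some $c \in \bbC$ with $\abs{c} = 1$. Functions on
an interval are extended by zero to $\bbR$.

\subsection*{Definitions and basic notions}

Throughout, $B > 0$. The \emph{Paley--Wiener space} $\PW_B^2$ consists of all
$f \in L^2(\bbR)$ for which $\widehat f$ vanishes almost everywhere outside
$[-B,B]$. The \emph{Laplace transform} of $u \in L^2([-B,B])$ is the entire
function
\begin{equation*}
    \calL u(z) := \int_{-B}^B u(\xi) \rme^{2\pi z\xi} \dd\xi,
    \qquad z \in \bbC.
\end{equation*}
The Fourier transform of $t \mapsto \phi(t-x)\rme^{2\pi\rmi t\omega}$ is
$\xi \mapsto \phi(\xi-\omega)\rme^{-2\pi\rmi x(\xi-\omega)}$, and
$\phi(\xi-\omega) = \phi(\xi)\rme^{2\pi\omega\xi-\pi\omega^2}$. Plancherel's
theorem therefore gives, for $f \in \PW_B^2$,
\begin{equation}\label{eq:gabor_laplace}
    \calG f(x,\omega)
    = \int_{-B}^B \widehat f(\xi) \phi(\xi-\omega)
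      \rme^{2\pi\rmi x(\xi-\omega)} \dd\xi
    = \rme^{-\pi\omega^2 - 2\pi\rmi x\omega}\,
      \calL(\phi\widehat f\,)(\omega + \rmi x).
\end{equation}
A frequency bin $\omega$ thus corresponds to the vertical line
$\omega + \rmi\bbR$.

\section{Preliminaries}

Given two signals $f$ and $g$ with the same measurements, we compare
$F = \calL(\phi\widehat f\,)$ and $G = \calL(\phi\widehat g)$ in three steps.

\begin{enumerate}
    \item The samples in one bin relate the values of $F/G$ at points that are
    mirror images in the corresponding vertical line.
    \item Two such reflections compose to a translation, so $F/G$ is equal to
    a constant $c$ along an arithmetic progression.
    \item A Laplace transform that vanishes on this progression is zero, so
    $F = cG$.
\end{enumerate}

The second step is a single line in the proof of the theorem. The first rests
on the fact that the squared samples are the Fourier coefficients of a weighted
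autocorrelation.

\begin{lemma}\label{lem:reflection}
    Let $\omega \in \bbR$, let $u,v \in L^2([-B,B])$ and put $F := \calL u$,
    $G := \calL v$. If $\abs{F} = \abs{G}$ on $\omega + \frac{\rmi}{4B}\bbZ$,
    then
    \begin{equation*}
        F(z)\overline{F(2\omega - \overline z)}
        = G(z)\overline{G(2\omega - \overline z)}, \qquad z \in \bbC.
    \end{equation*}
\end{lemma}

\begin{proof}
    Let $D(z)$ be the left-hand side minus the right-hand side. By Fubini's
    theorem and the substitution $\xi = \eta + s$,
    \begin{equation*}
        D(z) = \iint \bigl( u(\xi)\overline{u(\eta)}
            - v(\xi)\overline{v(\eta)} \bigr)
            \rme^{4\pi\omega\eta} \rme^{2\pi z(\xi-\eta)} \dd\xi \dd\eta
        = \int_{-2B}^{2B} h(s) \rme^{2\pi zs} \dd s,
    \end{equation*}
    where
    \begin{equation*}
        h(s) := \int_{-B}^B \bigl( u(\eta+s)\overline{u(\eta)}
            - v(\eta+s)\overline{v(\eta)} \bigr) \rme^{4\pi\omega\eta} \dd\eta
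    \end{equation*}
    is bounded by the Cauchy--Schwarz inequality. The points
    $z_k := \omega + \frac{\rmi k}{4B}$ satisfy
    $2\omega - \overline{z_k} = z_k$, so
    \begin{equation*}
        0 = \abs{F(z_k)}^2 - \abs{G(z_k)}^2 = D(z_k)
        = \int_{-2B}^{2B} h(s) \rme^{2\pi\omega s}
          \rme^{2\pi\rmi ks/(4B)} \dd s, \qquad k \in \bbZ.
    \end{equation*}
    Thus all Fourier coefficients of $h(s)\rme^{2\pi\omega s}$ on $[-2B,2B]$
    vanish. Hence $h = 0$ almost everywhere, and $D = 0$.
\end{proof}

For the third step we need the following classical fact, whose proof we
include.

\begin{lemma}[Lerch]\label{lem:lerch}
    Let $w \in L^2([-B,B])$, $a \in \bbC$ and $T > 0$. If
    $\calL w(a + nT) = 0$ for $n = 0,1,2,\dots$, then $w = 0$.
\end{lemma}

\begin{proof}
    Taking linear combinations, we have
    \begin{equation*}
        \int_{-B}^B w(\xi) \rme^{2\pi a\xi}\, p(\rme^{2\pi T\xi}) \dd\xi = 0
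    \end{equation*}
    for every polynomial $p$. The map $\xi \mapsto \rme^{2\pi T\xi}$ is a
    homeomorphism of $[-B,B]$ onto a compact interval. By Weierstrass'
    approximation theorem, the functions $p(\rme^{2\pi T\xi})$ are therefore
    dense in $C([-B,B])$, and hence in $L^2([-B,B])$. So
    $w(\xi)\rme^{2\pi a\xi} = 0$ almost everywhere.
\end{proof}

\section{The main result}

It remains to join the two lemmas.

\begin{theorem}[Wellershoff \cite{W23}]\label{thm:main}
    Let $B > 0$ and let $\omega_0 < \omega_1$ be real numbers. Two signals
    $f,g \in \PW_B^2$ satisfy $\abs{\calG f} = \abs{\calG g}$ on
    $\frac{1}{4B}\bbZ \times \{\omega_0,\omega_1\}$ if and only if $f \sim g$.
\end{theorem}

\begin{proof}
    If $f \sim g$, the magnitudes agree because $\calG$ is linear. Conversely,
    suppose that they agree on the sampling set. There is nothing to prove if
    $f = g = 0$, so by symmetry we may assume $g \neq 0$. Put
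    $F := \calL(\phi\widehat f\,)$ and $G := \calL(\phi\widehat g)$.

    The entire function $G$ is not identically zero, by Lemma~\ref{lem:lerch},
    and so has at most countably many zeroes. Choose a horizontal line
    $\bbR + \rmi x$ that contains none of them, and define
    \begin{equation*}
        r(t) := \frac{F(t + \rmi x)}{G(t + \rmi x)}, \qquad t \in \bbR.
    \end{equation*}
    By \eqref{eq:gabor_laplace}, we have $\abs{F} = \abs{G}$ on
    $\omega_j + \frac{\rmi}{4B}\bbZ$ for $j = 0,1$. Lemma~\ref{lem:reflection}
    with $z = t + \rmi x$ then yields
    \begin{equation}\label{eq:mirror}
        r(t)\,\overline{r(2\omega_j - t)} = 1,
        \qquad t \in \bbR, \quad j = 0,1.
    \end{equation}
    In particular, $c := r(\omega_0)$ has modulus one. Let
    $T := 2(\omega_1 - \omega_0) > 0$. Using \eqref{eq:mirror} first with
    $j = 1$ and then with $j = 0$, we obtain
    \begin{equation}\label{eq:periodic}
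        r(t + T) = 1 \big/\, \overline{r(2\omega_0 - t)} = r(t),
        \qquad t \in \bbR.
    \end{equation}
    Hence $r(\omega_0 + nT) = c$ for $n = 0,1,2,\dots$. This says that
    $F - cG = \calL\bigl(\phi\,(\widehat f - c\,\widehat g)\bigr)$ vanishes at
    the points $\omega_0 + \rmi x + nT$. Lemma~\ref{lem:lerch} gives
    $\phi\,(\widehat f - c\,\widehat g) = 0$, and since $\phi > 0$ we conclude
    that $f = cg$.
\end{proof}

As no factorisation is involved, the argument is not confined to one variable.

\begin{remark}
    Define $\calG$ on $L^2(\bbR^d)$ with the window
    $\phi(t) = 2^{d/4}\rme^{-\pi\abs{t}^2}$, and let
    $\omega_0,\dots,\omega_d \in \bbR^d$ be affinely independent. If
    $f,g \in L^2(\bbR^d)$ have Fourier transforms supported in $[-B,B]^d$ and
    $\abs{\calG f} = \abs{\calG g}$ on
    $\frac{1}{4B}\bbZ^d \times \{\omega_0,\dots,\omega_d\}$, then $f \sim g$.

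    Indeed, reading $z\xi$ as $\sum_\ell z_\ell\xi_\ell$, formula
    \eqref{eq:gabor_laplace} and Lemma~\ref{lem:reflection} hold with the same
    proofs. Assume $g \neq 0$, and let $\Gamma$ be the lattice generated by
    the vectors $T_j := 2(\omega_j - \omega_0)$, $j = 1,\dots,d$. For each
    $t \in \bbR^d$, the function $x \mapsto G(t + \rmi x)$ is the inverse
    Fourier transform of a non-zero compactly supported function. It is
    therefore real-analytic and vanishes only on a null set. So we can choose
    $x$ such that $r$ is defined on the countable set $\omega_0 + \Gamma$.
    This set is invariant under each map $t \mapsto 2\omega_j - t$, so
    \eqref{eq:mirror} holds on it for every $j$, and \eqref{eq:periodic} holds
    on it for every $T = T_j$. Thus $r$ is a unimodular constant $c$ there,
    and $F - cG$ vanishes on $\omega_0 + \rmi x + \Gamma$. The functions
    $\rme^{2\pi\gamma\xi}$, $\gamma \in \Gamma$, span a unital algebra that is
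    closed under conjugation and separates points. By the Stone--Weierstrass
    theorem it is dense in $C([-B,B]^d)$, and $f = cg$ follows as in
    Lemma~\ref{lem:lerch}.
\end{remark}

\end{document}
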